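\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dxi}{\,\mathrm{d}\xi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Solitary waves for nonlocal equations from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arnesen's theorem on the existence and conditional energetic stability of solitary waves for
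\[
u_t+(f(u))_x-(Lu)_x=0\qquad\text{and}\qquad u_t+(f(u))_x+(Lu)_t=0,
\]
with a power nonlinearity $f$ and a Fourier multiplier $L$ of any positive order. The three constrained minimization problems in that theorem turn out to be equality cases of one homogeneous inequality. Strong convergence of minimizing sequences, the profile equations and the wave speeds are all read off from this inequality. The proof needs neither commutator estimates nor subadditivity inequalities, and it removes the continuity assumptions on the symbol of $L$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the nonlocal equations
\begin{align}
u_t+(f(u))_x-(Lu)_x&=0,\label{eq:kdv}\\
u_t+(f(u))_x+(Lu)_t&=0,\label{eq:bbm}\\
u_t+u_x+(f(u))_x+(Lu)_t&=0.\label{eq:bbm2}
\end{align}
Here $f$ is a power of degree $p>1$, and $\widehat{Lu}=m\widehat u$ for a symbol $m$ that grows like $|\xi|^s$ with $s>0$. A localized profile travelling with speed $c$ has to satisfy, respectively,
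\begin{align}
Lu+cu&=f(u),\label{eq:P1}\\
c(Lu+u)&=f(u),\label{eq:P2}\\
c(Lu+u)&=u+f(u).\label{eq:P3}
\end{align}

For $s\geq1$, such profiles were constructed by Weinstein \cite{weinstein}, Albert \cite{albert} and Zeng \cite{zeng} with the concentration-compactness principle of Lions \cite{lions}. Arnesen \cite[Theorem 2.1]{arnesen} reached every $s>0$. His theorem covers three variational problems. For each of them he proves that the infimum is strictly subadditive in the constraint, and then excludes dichotomy by estimating the commutator of $L$ with cut-off functions. This estimate requires continuity assumptions on $m$, as does its later version by M{\ae}hlen \cite{maehlen}.

A well-known way to avoid cut-offs is Lieb's method \cite[Lemma 2.7]{liebHLS}, surveyed in \cite{sabin}: find a non-zero weak limit and subtract it, using the Brezis--Lieb lemma \cite{BL}. Bellazzini, Frank and Visciglia \cite{BFV} developed it for fractional Gagliardo--Nirenberg inequalities. The work closest to ours is that of Bugiera, Lenzmann, Schikorra and Sok \cite[Theorem 1]{BLSS}, who apply it to general multipliers under an $L^{p+1}$ constraint. Their argument adapts readily to the homogeneous problem \eqref{eq:Gamma} below, and we claim no new idea for that case. The other two problems are not homogeneous. For problems of that kind the method is usually combined with a study of the infimum as a function of the constraint. For instance, the short proof of Jeanjean and Lu \cite[Section 2]{JL}, for the Laplacian and general nonlinearities, uses the continuity of this function and a scaling inequality in both weak and strict form.

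Our observation is that no such study is needed here. Once the value of the infimum is built into the coefficients, each of the three problems becomes the equality case of an inequality
\begin{equation}\label{eq:key}
\int_\R F(u)\dx\leq \cA(u)\,\cB(u)^{(p-1)/2},
\end{equation}
where $F'=f$, $\cA$ and $\cB$ are positive quadratic forms, and $\cA$ is coercive. Lieb's method, applied once to \eqref{eq:key}, then gives strong convergence in all three problems, and differentiating \eqref{eq:key} gives the profile equations together with the signs of the wave speeds. An inequality of this shape was used by Fern\'andez, Jeanjean, Mandel and Mari\c{s} \cite[Section 1]{FJMM} to describe the threshold mass of a biharmonic problem and the minimizers of exactly that mass. We adjust $\cA$ so that such a description holds at every level above the threshold.

Section \ref{sec:results} contains the statements and one lemma on weak limits. Section \ref{sec:compact} treats \eqref{eq:key}, Section \ref{sec:reduction} reduces the three problems to it, and Section \ref{sec:stab} proves stability and regularity. Beyond elementary functional analysis, we use only the Sobolev and Rellich theorems.

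Functions of $x$ are real-valued, $\widehat u(\xi)=\int_\R e^{-2\pi ix\xi}u(x)\dx$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The space $H^\sigma=H^\sigma(\R)$ has norm $\|\langle\xi\rangle^\sigma\widehat u\|_{L^2}$, and $\|\cdot\|$ without a subscript is the norm of $H^{s/2}$. The letter $C$ denotes positive constants that may change from line to line.

\section{Assumptions and main results}\label{sec:results}

The following hypotheses are in force throughout.
\begin{itemize}
\item[(A)] The symbol $m$ is measurable and even, and there are $s,A_1,A_2>0$ with
\[
A_1|\xi|^s\leq m(\xi)\leq A_2|\xi|^s\quad(|\xi|\geq1),\qquad 0\leq m(\xi)\leq A_2\quad(|\xi|\leq1).
\]
\item[(B)] Either (B1) $f(u)=c_pu|u|^{p-1}$ with $c_p>0$, or (B2) $f(u)=c_p|u|^p$ with $c_p\neq0$. In both cases $p>1$ and
\[
\delta:=s-\frac{p-1}{p+1}>0.
\]
\end{itemize}
Evenness says that $L$ preserves real functions, and is implicit in \cite{arnesen}. The condition $\delta>0$ means $p<\frac{1+s}{1-s}$ if $s<1$, and is no restriction if $s\geq1$. It holds whenever $p<2s+1$. We will sometimes assume in addition that
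\begin{equation}\label{eq:extra}
p<2s+1\qquad\text{and}\qquad m(\xi)\leq A_2|\xi|^s\ \text{ for }|\xi|\leq 1.
\end{equation}

With $F(u)=\int_0^uf$, define on $H^{s/2}$
\begin{gather*}
\cQ(u)=\frac12\int_\R u^2\dx,\qquad \cJ_\kappa(u)=\frac12\int_\R(m+\kappa)|\widehat u|^2\dxi,\qquad \cU(u)=\int_\R F(u)\dx,\\
\tilde\cU=\cQ+\cU,\qquad \cE=\cJ_0-\cU=\cJ_1-\tilde\cU.
\end{gather*}
If $\kappa>-\inf m$, then $m+\kappa$ is comparable to $\langle\xi\rangle^s$, so $\cJ_\kappa(u)$ is comparable to $\|u\|^2$. The three variational problems are
\begin{align}
I_q&=\inf\{\cE(u):u\in H^{s/2},\ \cQ(u)=q\},\label{eq:I}\\
\Gamma_\lambda=\Gamma_\lambda(\kappa)&=\inf\{\cJ_\kappa(u):u\in H^{s/2},\ \cU(u)=\lambda\},\label{eq:Gamma}\\
\tilde\Gamma_\lambda&=\inf\{\cJ_1(u):u\in H^{s/2},\ \tilde\cU(u)=\lambda\}.\label{eq:tGamma}
\end{align}
Their sets of minimizers are denoted by $D_q$, $G_\lambda(\kappa)$ and $\tilde G_\lambda$. The Lagrange multiplier $\gamma$ of a minimizer is defined by $\cE'+\gamma\cQ'=0$, $\cJ_\kappa'=\gamma\,\cU'$ and $\cJ_1'=\gamma\,\tilde\cU'$, respectively. We call a sequence \emph{minimizing} if the functional tends to the infimum and the constraint holds in the limit. This includes the sequences that satisfy the constraint exactly.

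\begin{theorem}[Existence]\label{thm:main}
Under (A) and (B) there are $q_0,\lambda_0\in[0,\infty)$, both zero if \eqref{eq:extra} holds, with the following properties.
\begin{itemize}
\item[(i)] Let $p<2s+1$ and $q>q_0$. Then $D_q\neq\emptyset$, and each of its elements solves \eqref{eq:P1} with $c=\gamma>0$.
\item[(ii)] Let $\kappa>-\inf m$ and $\lambda>0$; in case (B2), $\lambda<0$ is also allowed. Then $G_\lambda(\kappa)\neq\emptyset$, and its elements have the multiplier
\begin{equation}\label{eq:gamma}
\gamma=\frac{2\Gamma_\lambda}{(p+1)\lambda}.
\end{equation}
The elements of $G_\lambda(1)$ solve \eqref{eq:P2} with $c=1/\gamma$, and every $c>0$ arises from some $\lambda>0$. If $w\in G_\lambda(\kappa)$ and $\beta|\beta|^{p-2}=\gamma$, then $\beta w$ solves \eqref{eq:P1} with $c=\kappa$. If instead $\kappa=1-1/c$ with $c>0$, and $\beta|\beta|^{p-2}=c\gamma$, then $\beta w$ solves \eqref{eq:P3}.
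\item[(iii)] Let $\lambda>\lambda_0$. Then $\tilde G_\lambda\neq\emptyset$, and each of its elements solves \eqref{eq:P3} with $c=1/\gamma>1$.
\end{itemize}
In each case all minimizers belong to $H^s$, and for every minimizing sequence $\{u_n\}$ there are $y_n\in\R$ such that a subsequence of $\{u_n(\cdot+y_n)\}$ converges in $H^{s/2}$ to a minimizer.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{arnesen} without its two continuity hypotheses on $m$. The appendix of \cite{arnesen} argues that the cut-off method needs some continuity. Theorem \ref{thm:main} shows that the conclusion does not.
\end{remark}

As in \cite{arnesen}, stability is conditional. By a solution of \eqref{eq:kdv}, \eqref{eq:bbm} or \eqref{eq:bbm2} we mean one that takes values in $H^{s/2}$ and conserves $(\cE,\cQ)$, $(\cJ_1,\cU)$ or $(\cJ_1,\tilde\cU)$, respectively. Distances are measured in $H^{s/2}$.

\begin{theorem}[Stability]\label{thm:stab}
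Under the hypotheses of Theorem \ref{thm:main} (i), (ii) or (iii), let $S$ be $D_q$, $\beta G_\lambda(1)$ with $\beta>0$, or $\tilde G_\lambda$. For every $\varepsilon>0$ there is $\eta>0$ such that any solution of \eqref{eq:kdv}, \eqref{eq:bbm} or \eqref{eq:bbm2}, respectively, with $\dist(u(0),S)<\eta$ satisfies $\dist(u(t),S)<\varepsilon$ at all times at which it exists.
\end{theorem}

We use the Sobolev embedding and its dual in the form
\begin{equation}\label{eq:sob}
H^{1/2-1/r}\hookrightarrow L^r\quad(2\leq r<\infty),\qquad L^r\hookrightarrow H^{1/2-1/r}\quad(1<r\leq2).
\end{equation}
In particular $H^{(s-\delta)/2}\hookrightarrow L^{p+1}$. Since $\delta>0$, Rellich's theorem says that weak convergence in $H^{s/2}$ implies $L^{p+1}$ convergence on bounded intervals. On $L^{p+1}$, and hence on $H^{s/2}$, the functional $\cU$ is Lipschitz on bounded sets and differentiable, with $\cU'(u)=f(u)$.

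Our one tool combines Lieb's translation lemma \cite{liebT} with the Brezis--Lieb lemma \cite{BL}. We include a proof; the frequency truncation in it comes from \cite{gerard,BFV}.

\begin{lemma}\label{lem:weak}
Let $\{u_n\}$ be bounded in $H^{s/2}$ with $\liminf\|u_n\|_{L^{p+1}}>0$. After translating each $u_n$ and passing to a subsequence, $u_n\rightharpoonup w\neq0$ in $H^{s/2}$ and
\begin{equation}\label{eq:split}
\cU(u_n)=\cU(w)+\cU(u_n-w)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $K\in L^2$ be the even function whose Fourier transform is the indicator of $[-N,N]$. By \eqref{eq:sob} and Plancherel's theorem,
\[
\|u-K*u\|_{L^{p+1}}\leq CN^{-\delta/2}\|u\|,\qquad \|K*u\|_{L^{p+1}}^{p+1}\leq\|K*u\|_{L^\infty}^{p-1}\|u\|_{L^2}^2.
\]
So for a large fixed $N$ there are $y_n$ with $\liminf|(K*u_n)(y_n)|>0$. Replace $u_n$ by $u_n(\cdot+y_n)$ and extract a weak limit $w$. Then $\int_\R Kw\dx\neq0$, so $w\neq0$.

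If $\varphi\in C_c^\infty$, then $F(u_n)-F(u_n-\varphi)$ vanishes off the support of $\varphi$, and Rellich's theorem gives
\[
\cU(u_n)-\cU(u_n-\varphi)\to\cU(w)-\cU(w-\varphi).
\]
As $\cU$ is Lipschitz on bounded sets, this extends by density to all $\varphi\in H^{s/2}$. Take $\varphi=w$.
\end{proof}

\section{Compactness for \texorpdfstring{\eqref{eq:key}}{the inequality}}\label{sec:compact}

Let $a,b$ be even measurable functions with $C^{-1}\langle\xi\rangle^s\leq a\leq C\langle\xi\rangle^s$ and $0<b\leq Ca$, and put
\[
\cA(u)=\frac12\int_\R a|\widehat u|^2\dxi,\qquad\cB(u)=\frac12\int_\R b|\widehat u|^2\dxi,\qquad\alpha=\frac{p-1}{2}>0.
\]
We call such a pair $(a,b)$ \emph{admissible} if $\cU(u)\leq\cA(u)$ whenever $\cB(u)=1$. Applying this to $u/\sqrt{\cB(u)}$ gives \eqref{eq:key}, that is, $\cU\leq\cA\cB^\alpha$ on all of $H^{s/2}$. Let
\[
\cM=\{w\in H^{s/2}:\cB(w)=1,\ \cU(w)=\cA(w)\}.
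\]

\begin{theorem}\label{thm:compact}
Let $(a,b)$ be admissible, and let $\{u_n\}$ be a bounded sequence in $H^{s/2}$ with
\begin{equation}\label{eq:extremal}
\cB(u_n)\to1,\qquad(\cA-\cU)(u_n)\to0.
\end{equation}
Then, after translations, a subsequence converges in $H^{s/2}$ to an element of $\cM$. Every $w\in\cM$ satisfies
\begin{equation}\label{eq:EL}
(a+\mu b)\widehat w=\widehat{f(w)},\qquad\text{where }\mu=\alpha\cA(w)>0.
\end{equation}
\end{theorem}

\begin{proof}
Since $\cB\leq C\cA$, we have $\liminf\cU(u_n)=\liminf\cA(u_n)>0$. The functionals are translation invariant, so we may assume the conclusions of Lemma \ref{lem:weak}. Put $v_n=u_n-w$. Because $v_n\rightharpoonup0$, the quadratic forms $\cA$ and $\cB$ also split as in \eqref{eq:split}. In particular $\cB(v_n)\to1-\cB(w)$, and so $0<\cB(w)\leq1$. Applying \eqref{eq:key} to $w$ and to $v_n$, we find
\[
o(1)=(\cA-\cU)(w)+(\cA-\cU)(v_n)\geq\bigl(1-\cB(w)^\alpha\bigr)\cA(w)+\bigl(1-\cB(v_n)^\alpha\bigr)\cA(v_n).
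\]
The first term on the right is non-negative, and the coefficient of $\cA(v_n)$ has a positive limit. Hence $\cA(v_n)\to0$. This means that $u_n\to w$ in $H^{s/2}$, and $w\in\cM$ by continuity.

The non-negative functional $\cA\cB^\alpha-\cU$ vanishes at every $w\in\cM$. Therefore so does its derivative $\cA'(w)+\alpha\cA(w)\cB'(w)-f(w)$, which is \eqref{eq:EL}.
\end{proof}

\section{Reduction of the variational problems}\label{sec:reduction}

Fix a non-zero $\varphi\in C_c^\infty$ with $c_p\varphi\geq0$. Then $\cU(\varphi)>0$, so for $q,\lambda>0$ each of the three constraints is met by a multiple of $\varphi$. Also $\cE(t\varphi)<0$ for large $t$. Any $u$ with $\cE(u)<0$ has $\cU(u)>0$, and hence
\[
q_0:=\inf\{\cQ(u):\cE(u)<0\},\qquad\lambda_0:=\inf\{\tilde\cU(u):\cE(u)<0\}
\]
belong to $[0,\infty)$. The next lemma uses the customary test functions; compare \cite[Lemmas 4.1 and 5.1]{arnesen}.

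\begin{lemma}\label{lem:threshold}
If $q>q_0$ then $I_q<0$, and if $\lambda>\lambda_0$ then $\tilde\Gamma_\lambda<\lambda$. Under \eqref{eq:extra}, $q_0=\lambda_0=0$.
\end{lemma}

\begin{proof}
If $\cE(u)<0$, then $\cE(tu)\leq t^2\cE(u)<0$ for $t\geq1$, while $\cQ(tu)$ and $\tilde\cU(tu)$ increase continuously to infinity. So on the set $\{\cE<0\}$ the functional $\cQ$ takes every value above $q_0$, and $\tilde\cU$ takes every value above $\lambda_0$. As $\cJ_1=\tilde\cU+\cE$, both inequalities follow.

Under \eqref{eq:extra}, choose $\nu$ with $\frac12<\nu<\frac{s}{p-1}$ and set $\varphi_\varepsilon(x)=\varepsilon^\nu\varphi(\varepsilon x)$. Then
\[
\cQ(\varphi_\varepsilon)=\varepsilon^{2\nu-1}\cQ(\varphi),\qquad\cU(\varphi_\varepsilon)=\varepsilon^{2\nu-1+(p-1)\nu}\,\cU(\varphi),\qquad\cJ_0(\varphi_\varepsilon)\leq C\varepsilon^{2\nu-1+s}.
\]
Thus $\cE(\varphi_\varepsilon)<0$ for small $\varepsilon$, while $\cQ(\varphi_\varepsilon)$ and $\tilde\cU(\varphi_\varepsilon)$ tend to $0$.
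\end{proof}

Table \ref{tab} assigns a pair $(a,b)$ to each problem.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Problem & $a$ & $b$ & $\cB$ & $\cA-\cU$\\ \hline
\eqref{eq:I} & $m-I_q/q$ & $1/q$ & $\cQ/q$ & $\cE-I_q\cB$\\ \hline
\eqref{eq:Gamma} & $\lambda b$ & $(m+\kappa)/\Gamma_\lambda$ & $\cJ_\kappa/\Gamma_\lambda$ & $\lambda\cB-\cU$\\ \hline
\eqref{eq:tGamma} & $\lambda b-1$ & $(m+1)/\tilde\Gamma_\lambda$ & $\cJ_1/\tilde\Gamma_\lambda$ & $\lambda\cB-\tilde\cU$\\ \hline
\end{tabular}
\medskip
\caption{The three problems as equality cases of \eqref{eq:key}.}\label{tab}
\end{table}

\begin{lemma}\label{lem:adm}
Assume the hypotheses of Theorem \ref{thm:main} (i), (ii) with $\lambda>0$, or (iii). Then minimizing sequences are bounded in $H^{s/2}$, and the corresponding pair in Table \ref{tab} is well defined and admissible.
\end{lemma}

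\begin{proof}
In case (i), let $\tau=(p-1)/s<2$. By \eqref{eq:sob} and H\"older's inequality in $\xi$,
\[
|\cU(u)|\leq C\|u\|_{H^{(s-\delta)/2}}^{p+1}\leq C\|u\|_{L^2}^{p+1-\tau}\|u\|^\tau.
\]
So $\cE(u)\geq C^{-1}\|u\|^2-C\|u\|^\tau-C$ on any set where $\cQ$ is bounded. Hence $I_q$ is finite and minimizing sequences are bounded. The bounds on $a$ and $b$ hold because $I_q<0$. If $\cB(u)=1$, then $(\cA-\cU)(u)=\cE(u)-I_q\geq0$.

In cases (ii) and (iii) the functional to be minimized is comparable to $\|u\|^2$, and the constraint set is closed and does not contain $0$. So the infimum is positive and minimizing sequences are bounded. The bounds on $a$ and $b$ are clear in (ii). In (iii) they follow from $a\geq(\lambda/\tilde\Gamma_\lambda-1)(m+1)$ and $\tilde\Gamma_\lambda<\lambda$. Finally, suppose that $\cB(u)=1$ and $(\cA-\cU)(u)<0$. Then the constraint functional exceeds $\lambda$ at $u$, so it equals $\lambda$ at $tu$ for some $t\in(0,1)$. But $\cB(tu)=t^2<1$, which contradicts the definition of the infimum.
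\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (ii), assume for now that $\lambda>0$. The last two columns of Table \ref{tab} show that a sequence is minimizing exactly when it satisfies \eqref{eq:extremal}, and that the set of minimizers is $\cM$. Lemma \ref{lem:adm} and Theorem \ref{thm:compact} therefore give the convergence of minimizing sequences, and with it the existence of minimizers. In the three cases, \eqref{eq:EL} reads
\[
Lw+\frac{\mu-I_q}{q}\,w=f(w),\qquad\frac{\lambda+\mu}{\Gamma_\lambda}(Lw+\kappa w)=f(w),\qquad\frac{\lambda+\mu}{\tilde\Gamma_\lambda}(Lw+w)=w+f(w).
\]
The first is \eqref{eq:P1} with $c=\gamma>0$, and the third is \eqref{eq:P3} with $c=1/\gamma>1$. In the second $\mu=\alpha\lambda$, so it says
\begin{equation}\label{eq:EL2}
Lw+\kappa w=\gamma f(w)
\end{equation}
with $\gamma$ as in \eqref{eq:gamma}. Under (B2), $F$ is odd and $f$ is even, so $u\mapsto-u$ carries all these conclusions from $(\lambda,\gamma)$ to $(-\lambda,-\gamma)$.

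The rest of (ii) is scaling, as in \cite{weinstein,arnesen}. For $\kappa=1$, \eqref{eq:EL2} is \eqref{eq:P2} with $c=1/\gamma$. Homogeneity gives $\Gamma_\lambda=\lambda^{2/(p+1)}\Gamma_1$ for $\lambda>0$, so $1/\gamma$ is a positive multiple of $\lambda^{(p-1)/(p+1)}$ and takes every positive value. Next, $f(\beta w)=|\beta|^pf(w)$ for $\beta>0$, and under (B2) also for $\beta<0$. The two choices of $\beta$ in (ii) therefore turn \eqref{eq:EL2} into $Lv+\kappa v=f(v)$ and $c(Lv+\kappa v)=f(v)$ for $v=\beta w$. These are \eqref{eq:P1} with $c=\kappa$ and \eqref{eq:P3} with $\kappa=1-1/c$.

Only the inclusion $\cM\subset H^s$ remains, and this is Lemma \ref{lem:reg} below.
\end{proof}

\section{Stability and regularity}\label{sec:stab}

Stability follows by the argument of Cazenave and Lions \cite{CL}.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $\beta G_\lambda(1)=G_{\beta^{p+1}\lambda}(1)$, the set $S$ is always the set of minimizers of one of our problems. It is translation invariant, and it is bounded because minimizing sequences are. If the theorem fails, there are $\varepsilon>0$, solutions $u_n$ and times $t_n$ with $\dist(u_n(0),S)\to0$ and $\dist(u_n(t_n),S)\geq\varepsilon$. The functionals are Lipschitz on bounded sets, so $\{u_n(0)\}$ is minimizing. By conservation, so is $\{u_n(t_n)\}$. Theorem \ref{thm:main} now gives $\dist(u_n(t_n),S)\to0$ along a subsequence, a contradiction.
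\end{proof}

Regularity is a standard bootstrap.

\begin{lemma}\label{lem:reg}
If $(a,b)$ is admissible, then $\cM\subset H^s$.
\end{lemma}

\begin{proof}
Let $w\in\cM$, and suppose that $w\in L^r$ for some $r\in[p+1,2p]$, as is true for $r=p+1$. By \eqref{eq:sob}, $f(w)\in L^{r/p}\subset H^{1/2-p/r}$. Since $a+\mu b\geq C^{-1}\langle\xi\rangle^s$, equation \eqref{eq:EL} gives
\[
w\in H^{s+1/2-p/r},\qquad\text{where}\quad s+\frac12-\frac pr\geq\frac12-\Bigl(\frac1r-\delta\Bigr).
\]
By \eqref{eq:sob} again, we may replace $\frac1r$ by $\max\{\frac1r-\delta,\frac1{2p}\}$. After finitely many steps $r=2p$, and then the display says that $w\in H^s$.
\end{proof}

\end{document}
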